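\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\ib}{\int_{\partial\Omega}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\vp}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\te}{\tilde e}
\newcommand{\hth}{\hat\theta}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{\bf A short existence proof for a nonlocal\\
multi-phase system with nonconstant\\ specific heat and heat conductivity}
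\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the global existence and
boundedness theorem of Colli, Krej\v{c}\'{\i}, Rocca and Sprekels for a nonlocal
multi-phase system. A truncated problem is solved by one explicit--implicit time
discretization. The bounds on the temperature are then derived for the limit
solution, from a single identity. The original statement needs a correction: one
integrability claim is only local in time, and for an insulated body both the
uniform bound and the strict positivity of the temperature can fail. We give
counterexamples and prove the theorem, under the original hypotheses, with just
these exceptions.

\medskip
\noindent{\bf Key words:} Phase transitions, nonlocal models, entropy inequality,
level set method

\medskip
\noindent{\bf AMS (MOS) subject classification:} 35K59, 35K65, 35B45, 45K05, 80A22

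\section{Introduction}

This paper deals with a model for nonisothermal transitions between several phases
with long range interactions. The body occupies a bounded Lipschitz domain
$\Omega\subset\RR^N$, $N\ge1$. Its absolute temperature $\theta$ and its order
parameter $\chi\in\RR^d$ obey
\begin{align}
&\big(e(\theta,\chi)+\lambda(\chi)+\beta\vp(\chi)\big)_t+b[\chi]\cdot\chi_t
 -\dive(k(\theta,\chi)\nabla\theta)=0,\label{eq1}\\
&\mu(\theta)\chi_t+\lambda'(\chi)+b[\chi]+(\beta+\theta)\partial\vp(\chi)
 +\theta\sigma'(\chi)+e_\chi(\theta,\chi)-\theta s_\chi(\theta,\chi)\ni0\label{eq2}
\end{align}
in $\Omega\times(0,\infty)$, together with initial conditions and the boundary
condition $k\nabla\theta\cdot\mathbf n+\gamma(\theta-\theta_\Gamma)=0$. Here $\vp$
is a convex potential, and
\begin{gather*}
e(\theta,\chi)=\int_0^\theta c_V(r,\chi)\dd r,\qquad
s(\theta,\chi)=\int_0^\theta\frac{c_V(r,\chi)}{r}\dd r,\\
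b[\chi](x)=2\io\kappa(x,y)\,G'(\chi(x)-\chi(y))\dd y.
\end{gather*}
The specific heat $c_V$ vanishes at $\theta=0$. Both $c_V$ and the conductivity $k$
depend on the two unknowns.

The system was derived by Colli, Krej\v{c}\'{\i}, Rocca and Sprekels \cite{ckrs},
following earlier work in \cite{krs}. The main result of \cite{ckrs} is the
existence of a global solution whose temperature is positive and bounded uniformly
in time. The proof there, the only one we know, combines a cut-off, a parabolic
regularization, delayed and averaged coefficients, and a Galerkin scheme based on
\cite{krs}. For the approximate solutions it establishes a logarithmic estimate,
then a preliminary upper bound by comparison, and then a Moser iteration.

We proceed in the opposite order. After a cut-off at a height $\vr$, each time step
consists of an ordinary differential inclusion and a convex minimization, and we
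pass to the limit at once, knowing neither the sign nor the boundedness of $\theta$.
The convexity inequality behind the discrete energy estimate also yields a chain
rule for the limit. Three test functions then suffice:
\begin{itemize}
\item $\min\{\theta,0\}$ shows that $\theta\ge0$;
\item $1-1/\theta$ gives both positivity and an $L^1$ bound independent of $\vr$
and of time;
\item $(\theta-\ell)^+$ turns this bound into $\theta\le C(1+\log\vr)^N$, which
removes the cut-off.
\end{itemize}
No regularization, Galerkin scheme, comparison argument or Moser iteration is
needed. This is the whole proof when $\vp$ is bounded below, for instance when its
domain is bounded. The hypotheses of \cite{ckrs} also admit $\inf\vp=-\infty$, and
we cover that case with one more test function. As printed, the theorem of
\cite{ckrs} is not correct in all cases; Remark~\ref{rem} lists the changes that
are necessary. We do not discuss the separate uniqueness theorem of that paper.

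Several ideas are borrowed. From \cite{ckrs,krs} come the cut-off with constants
growing like powers of $\log\vr$, and the pointwise estimate of $\nabla\chi$. The
proof of the chain rule follows Alt and Luckhaus \cite{al}. Testing with
$1-1/\theta$ is the classical energy--entropy estimate, of which \cite{ckrs} uses
the part where $\theta<1$. The level set argument is that of De~Giorgi \cite{dg}
and Stampacchia \cite{st}. The additional test function combines a weight in the
manner of Agmon \cite{ag} with Moser's use of small powers \cite{mo}. For time
discretization of a related nonlocal system, see \cite{ku}.

Section~\ref{main} contains the hypotheses and the theorem, and Section~\ref{incl}
some elementary facts about differential inclusions. The proof is in
Section~\ref{exi}, with the supplement for $\inf\vp=-\infty$ in Section~\ref{unb}.
The counterexamples are in Section~\ref{cex}.

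\section{Main results}\label{main}

We write $Q_T=\Omega\times(0,T)$, $H=L^2(\Omega)$, $V=H^1(\Omega)$, and
$\|\cdot\|$ for the $L^2(\Omega)$ norm. Let $\DD$ be the domain of $\vp$, and let
$\DD_R$ be the set of points at which $\vp$ has a subgradient of length at most
$R$. With
\[
f=f[\chi]:=-(\lambda(\chi)+\beta\vp(\chi))_t-b[\chi]\cdot\chi_t,
\]
a \emph{solution} is a pair $(\theta,\chi)$ that satisfies \eqref{eq2} a.e.\ and
\begin{gather}
\langle u_t,z\rangle+\io k(\theta,\chi)\nabla\theta\cdot\nabla z
+\ib\gamma(\theta-\theta_\Gamma)z=\io fz
\quad\forall z\in V,\ \text{for a.e. }t,\label{weak}\\
u=e(\theta,\chi),\qquad u(0)=e(\theta_0,\chi_0),\qquad\chi(0)=\chi_0.\label{ini}
\end{gather}
The following assumptions are those of \cite[Hypothesis 2.1]{ckrs}.

\begin{hypothesis}\label{hyp}
The constants $\beta,k_0,k_1,\underline c,\bar c,c_1,C_0,D$ are positive, and:
\begin{itemize}
\item[\rm(i)] $\vp:\RR^d\to\RR\cup\{+\infty\}$ is proper, convex and lower
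semicontinuous; $\lambda,\sigma\in W^{2,\infty}(\DD)$;
$G\in W^{2,\infty}(\DD-\DD)$ is even; $\kappa\in W^{1,\infty}(\Omega\times\Omega)$
is symmetric.
\item[\rm(ii)] $k$ is locally Lipschitz on $\RR\times\DD$, with $k_0\le k\le k_1$;
$\mu>0$, and $(1+\theta)/\mu(\theta)$ is bounded and Lipschitz on $[0,\infty)$.
\item[\rm(iii)] $c_V$ is continuous on $[0,\infty)\times\DD$, with $c_V=0$ for
$\theta=0$, $0<c_V\le\bar c$ for $\theta>0$, and $c_V\ge\underline c$ for
$\theta\ge1$. Moreover, $s(1,\chi)\le c_1$, $|(c_V)_\chi|\le c_1c_V$, $(c_V)_\chi$
is $c_1$-Lipschitz in $\chi$, and $s_\chi$ is $c_1$-Lipschitz in each variable.
\item[\rm(iv)] $\chi_0\in(V\cap L^\infty(\Omega))^d$ and
$\theta_0\in L^\infty(\Omega)$, with $\chi_0\in\DD_{C_0}$ and $\theta_0>0$ a.e.
\item[\rm(v)] $0\le\gamma\in L^\infty(\partial\Omega)$; $\theta_\Gamma$ is positive
and bounded, and $\log\theta_\Gamma\in L^1(\partial\Omega\times(0,\infty))$.
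\item[\rm(vi)] Whenever $\alpha\in L^\infty_{\rm loc}$ has a positive lower bound,
$|g|\le R$ and $\zeta(0)\in\DD_R$, the solution of
\begin{equation}\label{di}
\alpha(t)\zeta_t+\partial\vp(\zeta)\ni g(t)
\end{equation}
satisfies $|g-\alpha\zeta_t|\le DR$ a.e.
\end{itemize}
\end{hypothesis}

\begin{theorem}[Existence]\label{thm}
Under Hypothesis~\ref{hyp} there is a solution on $(0,\infty)$ such that
$\theta\ge0$ and, for every finite $T$,
\begin{gather}
\theta\in L^2(0,T;V),\quad u_t\in L^2(0,T;V'),\quad
\chi\in L^\infty(Q_T)^d\cap L^\infty(0,T;V^d),\label{reg}\\
\theta\in L^\infty(Q_T),\quad\chi_t\in L^\infty(Q_T)^d,\quad
\chi\in\DD_R\ \text{a.e. in $Q_T$ for some }R.\label{bdd}
\end{gather}
It has the following further properties.
\begin{itemize}
\item[\rm(a)] If $\gamma\not\equiv0$ or $\inf\vp>-\infty$, then \eqref{bdd} holds
with $T=\infty$.
\item[\rm(b)] For a.e.\ $t$, either $\theta(t)>0$ a.e.\ or $\theta(t)=0$ a.e.\ in
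$\Omega$. We have $\theta>0$ a.e.\ in $Q_\infty$ if $\gamma\not\equiv0$, and also
if $c_V/\theta$ has a positive lower bound on $(0,1)\times\DD$.
\item[\rm(c)] If $\inf\vp>-\infty$, then $\nabla\theta\in L^2(Q_\infty)^N$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
Theorem 2.2 of \cite{ckrs} asserts \eqref{reg}, \eqref{bdd} with $T=\infty$, and
$\theta>0$ a.e., without provisos, and also $\theta\in L^2(0,\infty;V)$. The last
claim fails for a constant equilibrium and must be read locally in time. With this
reading, Theorem~\ref{thm} gives every conclusion of \cite{ckrs} when
$\gamma\not\equiv0$. When $\gamma\equiv0$, the provisos in (a) and (b) cannot be
dropped: Section~\ref{cex} gives admissible data for which every solution is
unbounded, and data for which every solution has $\theta\equiv0$ after a finite
time.
\end{remark}

Besides the Poincar\'e and Gronwall inequalities, we use three classical results.
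\begin{itemize}
\item If $\mathcal A$ is maximal monotone, then $\zeta_t+\mathcal A\zeta\ni0$ has,
for each initial value in the domain of $\mathcal A$, a unique Lipschitz solution,
and this solution stays in the domain \cite[Th\'eor\`eme 3.1]{br}.
\item The space $L^2(0,T;V)\cap H^1(0,T;V')$ embeds continuously in $C([0,T];H)$
and compactly in $L^2(Q_T)$ (Aubin--Lions; see \cite{si} for the compactness).
\item The Gagliardo--Nirenberg inequality
$\|v\|^{1+2/N}\le C\|v\|_V\|v\|_{L^1}^{2/N}$ holds in $V$. By the Cauchy--Schwarz
inequality it implies
\begin{equation}\label{nash}
\|v\|\le C\,|\{v\ne0\}|^{1/N}\|v\|_V.
\end{equation}
\end{itemize}

\section{A differential inclusion}\label{incl}

\begin{lemma}\label{ode}
{\rm(a)} The set $\DD_R$ is closed, and $\vp$ is $R$-Lipschitz on it. If $\zeta$ is
Lipschitz and $\xi\in\partial\vp(\zeta)$ a.e.\ with $\xi$ bounded, then
$\vp(\zeta)_t=\xi\cdot\zeta_t$ a.e.

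{\rm(b)} If $\alpha>0$ and $g$ are step functions on $(0,T)$, then \eqref{di} has a
unique Lipschitz solution for each initial value in $\DD_R$.

{\rm(c)} Lipschitz solutions $\zeta_1,\zeta_2$ of \eqref{di} with data
$\alpha_i\ge\alpha_0>0$ and $g_i$ satisfy
\[
\alpha_0\ddt|\zeta_1-\zeta_2|\le|g_1-g_2|+|\alpha_1-\alpha_2|\,|(\zeta_2)_t|
\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
(a) The graph of $\partial\vp$ is closed, and the subgradient inequality gives the
Lipschitz bound. The formula holds because
$\tau\mapsto\vp(\zeta(\tau))-\xi(t)\cdot\zeta(\tau)$ is minimal at $\tau=t$.
(b) On each step take $\mathcal A=(\partial\vp-g)/\alpha$.
(c) Subtract the inclusions, multiply by $\zeta_1-\zeta_2$, and use the
monotonicity of $\partial\vp$.
\end{proof}

\section{Existence of solutions}\label{exi}

Fix $\vr\ge2$ and put $L=1+\log\vr$. Positive constants $C$ and $c$ depend only on
the data. Any dependence on $\vr$ or $T$ is shown by a subscript.

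\subsection{Approximation}

\paragraph{The cut-off.}
Set $\hth=\min\{\theta^+,\vr\}$ and
\[
\te(\theta,\chi)=e(\hth,\chi)+\theta-\hth=\int_0^\theta\tilde c(r,\chi)\dd r,
\]
where $\tilde c=c_V$ for $0\le r\le\vr$ and $\tilde c=1$ otherwise. The function
$\te$ is Lipschitz, $\te(\cdot,\chi)$ is an increasing homeomorphism of $\RR$, and
\begin{equation}\label{te}
|\te(\theta,\chi)-\theta|\le C_\vr,\qquad|\te_\chi(\theta,\chi)|\le C\hth.
\end{equation}
Let $q(\theta,\chi)=\int_0^1s_\chi(\tau\theta,\chi)\dd\tau$. Since
$\partial_\theta(\theta s_\chi-e_\chi)=s_\chi$, we have
\begin{equation}\label{q}
\theta q=\theta s_\chi-e_\chi,\qquad q_\theta=e_\chi/\theta^2.
\end{equation}
By Hypothesis~\ref{hyp}(iii), $q$ is Lipschitz, $|q|\le c_1\theta$, and
$|q|\le c_1s\le CL$ for $\theta\le\vr$.

{\sc Problem (P)$_\vr$} consists of \eqref{weak}--\eqref{ini}, with $\te$ in place
of $e$, and the inclusion
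\begin{equation}\label{trunc}
\alpha(\theta)\chi_t+\xi=g[\theta,\chi],\qquad\xi\in\partial\vp(\chi),
\end{equation}
where
\[
\alpha(\theta)=\frac{\mu(\hth)}{\beta+\hth},\qquad
g[\theta,\chi]=-\frac{\lambda'(\chi)+b[\chi]
+\hth\,(\sigma'(\chi)-q(\hth,\chi))}{\beta+\hth}.
\]
A solution with $0\le\theta\le\vr$ solves the original problem. Note that
$\alpha\ge c$ and $|g|\le CL$. Also, $\alpha$ and $g$ are $C_\vr$-Lipschitz
functions of the values of $\theta$, $\chi$ and $b[\chi]$.

\begin{proposition}\label{exirho}
Problem {\rm(P)}$_\vr$ has a solution on $(0,\infty)$ that satisfies \eqref{reg},
$\theta\in C([0,\infty);H)$, $\theta(0)=\theta_0$, and
\begin{equation}\label{chi}
|\xi|+|\chi_t|\le CL,\qquad|\vp(\chi)_t|+|f|\le CL^2\qquad\text{a.e. in }Q_\infty.
\end{equation}
\end{proposition}

We prove this in the rest of this subsection and in the next two.

\paragraph{A convexity inequality.}
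For a nondecreasing Lipschitz function $p:\RR\to\RR$ define
\[
U(\theta,\chi)=\int_0^\theta p(r)\,\tilde c(r,\chi)\dd r,\qquad
W(\theta,\chi)=p(\theta)\te(\theta,\chi)-U(\theta,\chi)
=\int_0^\theta p'(r)\,\te(r,\chi)\dd r.
\]
By \eqref{te}, $|W_\chi|\le C_{\vr,p}|\theta|$. As $p$ is nondecreasing,
$U(\theta',\chi')-U(\theta,\chi')\ge
p(\theta)(\te(\theta',\chi')-\te(\theta,\chi'))$. With $u=\te(\theta,\chi)$ and
$u'=\te(\theta',\chi')$, this reads
\begin{equation}\label{cvx}
U(\theta',\chi')-U(\theta,\chi)\ge
p(\theta)(u'-u)-\big(W(\theta,\chi')-W(\theta,\chi)\big).
\end{equation}

\paragraph{The scheme.}
Let $h=1/n$ and $I_j=((j-1)h,jh]$. Choose $\theta^0\in V$, depending on $h$, with
$h\|\theta^0\|_V^2\le C$ and $\theta^0\to\theta_0$ in $H$ as $h\to0$. Put
$\chi_h(0)=\chi_0$, and write $\chi^j=\chi_h(jh)$, $u^j=\te(\theta^j,\chi^j)$.

Given $\theta^{j-1}$ and $\chi^{j-1}$, continue $\chi_h(x,\cdot)$ to $I_j$ by
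solving
\begin{equation}\label{s1}
\alpha(\theta^{j-1})\,\partial_t\chi_h+\xi_h=g[\theta^{j-1},\chi^{j-1}],
\qquad\xi_h\in\partial\vp(\chi_h).
\end{equation}
By Lemma~\ref{ode}(b),(c), the solution exists and is measurable in $x$.
Hypothesis~\ref{hyp}(vi), applied on the whole interval $(0,jh)$ with $R=CL$, and
Lemma~\ref{ode}(a) show that $\chi_h$, $\xi_h$ and $f[\chi_h]$ satisfy \eqref{chi}.

Next, let $f^j$ and $\theta_\Gamma^j$ be the means of $f[\chi_h]$ and
$\theta_\Gamma$ over $I_j$, and find $\theta^j\in V$ such that, for all $z\in V$,
\begin{equation}\label{s2}
\io\frac{\te(\theta^j,\chi^j)-u^{j-1}}h\,z
+\io k(\theta^{j-1},\chi^{j-1})\nabla\theta^j\cdot\nabla z
+\ib\gamma(\theta^j-\theta_\Gamma^j)z=\io f^jz.
\end{equation}
This is the Euler equation of a convex $C^1$ functional on $V$, which is coercive
by \eqref{te}. Hence $\theta^j$ exists.

For a sequence $(v^j)$, let $\bar v_h$ and $\underline v_h$ be equal to $v^j$ and
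$v^{j-1}$, respectively, on $I_j$. Let $u_h$ be the piecewise affine interpolant of
$(u^j)$.

\subsection{A priori estimates}

Let $T$ be a positive integer.

\paragraph{Estimate for $\theta$.}
Take $p(r)=r$, so that $|U-\theta^2/2|\le C_\vr$. By \eqref{cvx} and \eqref{chi},
\[
\theta^j(u^j-u^{j-1})\ge
U(\theta^j,\chi^j)-U(\theta^{j-1},\chi^{j-1})-C_\vr h|\theta^j|.
\]
We test \eqref{s2} with $h\theta^j$, use
$(\theta^j-\theta^j_\Gamma)\theta^j\ge-C$, and sum. For $m\le nT$ this gives
\[
\tfrac12\|\theta^m\|^2+k_0\sum_{j=1}^mh\|\nabla\theta^j\|^2
\le C_{\vr,T}\Big(1+\max_{j\le nT}\|\theta^j\|\Big).
\]
Thus $\bar\theta_h$ and $\underline\theta_h$ are bounded in $L^2(0,T;V)$. By
\eqref{s2}, $\partial_tu_h$ is bounded in $L^2(0,T;V')$.

\paragraph{Estimate for $\nabla\chi$.}
For any function $v$ write $[v]=|v(x)-v(y)|$. We have
$[b[\chi]]\le C(|x-y|+[\chi])$. Lemma~\ref{ode}(c), applied to \eqref{s1} at the
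points $x$ and $y$, therefore yields
\[
[\chi_h(t)]\le[\chi_0]+C_\vr\int_0^t
\big(|x-y|+[\underline\theta_h]+[\underline\chi_h]\big)\dd\tau.
\]
Gronwall's lemma for $\max_{\tau\le t}[\chi_h(\tau)]$ gives
$[\chi_h(t)]\le C_{\vr,T}\big([\chi_0]+|x-y|+\int_0^T[\underline\theta_h]\dd\tau\big)$.
Taking difference quotients, we see that $\chi_h$ is bounded in
$L^\infty(0,T;V^d)$. Since $\te$ is Lipschitz, $\bar u_h$, $\underline u_h$ and
$u_h$ are bounded in $L^2(0,T;V)$.

\subsection{Passage to the limit}

By the Rellich and Aubin--Lions theorems, a diagonal subsequence satisfies
$\chi_h\to\chi$ and $u_h\to u$ in $L^2(Q_T)$ for every $T$. The functions
$\bar\chi_h,\underline\chi_h$ differ from $\chi_h$ by $O(h)$ uniformly. The
functions $\bar u_h,\underline u_h$ differ from $u_h$ by $O(h)$ in $L^2(0,T;V')$,
hence by $O(h^{1/2})$ in $L^2(Q_T)$. We may assume that all these sequences
converge a.e. By Lemma~\ref{ode}(a), $\chi\in\DD_{CL}$ and
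$\vp(\chi_h)\to\vp(\chi)$ in $L^2(Q_T)$.

Define $\theta$ by $\te(\theta,\chi)=u$. Then $\te(\bar\theta_h,\chi)$ and
$\te(\underline\theta_h,\chi)$ tend to $u$ a.e. It follows that
$\bar\theta_h,\underline\theta_h\to\theta$ a.e., and weakly in $L^2(0,T;V)$.

Consequently, the coefficients $k$, $\alpha$, $g$ in \eqref{s1}--\eqref{s2}
converge boundedly a.e. The sequences $\partial_t\chi_h$, $\xi_h$ converge weakly
in $L^2(Q_T)$, and $f[\chi_h]$ and $\bar f_h$ converge weakly to $f[\chi]$. We can
now pass to the limit in \eqref{s2}, in \eqref{s1} and in the initial conditions.
The relation $\xi\in\partial\vp(\chi)$ follows from the strong--weak closedness of
$\partial\vp$.

Finally, $u$ and $\chi$ are continuous in time with values in $L^2$. The same is
true of $\theta$, by dominated convergence, because it is a continuous function of
$(u,\chi)$ and $\theta-u$ is bounded. This proves Proposition~\ref{exirho}.\qed

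\subsection{Lower and upper bounds on $\theta$}

From now on $(\theta,\chi)$ is the solution from Proposition~\ref{exirho}.
Multiplying \eqref{trunc} by $(\beta+\hth)\chi_t$, we obtain
\begin{equation}\label{f}
f=\mu(\hth)|\chi_t|^2+\hth\,\big(\sigma'(\chi)+\xi-q(\hth,\chi)\big)\cdot\chi_t.
\end{equation}

\begin{lemma}[Chain rule]\label{chain}
Let $p$ be nondecreasing and Lipschitz, and let $\omega=1$. Then
$\io\omega U(\theta,\chi)$ is locally absolutely continuous on $[0,\infty)$, and
\begin{equation}\label{id}
\ddt\io\omega U+\io k\nabla\theta\cdot\nabla(\omega p(\theta))
+\ib\gamma\omega(\theta-\theta_\Gamma)p(\theta)
=\io\omega\big(p(\theta)f-W_\chi\cdot\chi_t\big).
\end{equation}
If $p$ is bounded, the same holds for every nonnegative
$\omega\in V\cap L^\infty(\Omega)$.
\end{lemma}

\begin{proof}
The function $y=\io\omega U(\theta,\chi)$ is continuous, and
$\omega p(\theta)\in L^2(0,T;V)$. Apply \eqref{cvx} to the values at the times $t$
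and $t+\tau$, multiply by $\omega/\tau$, and integrate over $\Omega$. As
$\tau\to0$, the right-hand side tends in $L^1_{\rm loc}(0,\infty)$ to
\[
\langle u_t,\omega p(\theta)\rangle-\io\omega W_\chi\cdot\chi_t\ \in L^1(0,T).
\]
Indeed, the difference quotients of $u$ converge in $L^2_{\rm loc}(0,\infty;V')$,
and those of $W$ converge a.e.\ and are dominated by a multiple of $|\theta|$. The
two signs of $\tau$ give opposite inequalities, so this limit is the distributional
derivative of $y$. Now take $z=\omega p(\theta)$ in \eqref{weak}.
\end{proof}

In this subsection $\omega=1$.

\paragraph{Nonnegativity.}
Take $p(r)=\min\{r,0\}$. Then $U=(\theta^-)^2/2$ and $W_\chi=0$. By \eqref{f},
$f\ge0$ where $\theta<0$. So \eqref{id} shows that $\|\theta^-\|$ does not
increase, and therefore $\theta\ge0$.

\paragraph{Entropy estimate.}
For $0<\delta<1$ put $r_\delta=\max\{\delta,\min\{r,\vr\}\}$ and take
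$p(r)=1-1/r_\delta$. The diffusion term in \eqref{id} is
$\io k|\nabla\log\theta_\delta|^2$. By \eqref{q},
$W_\chi=q(\theta_\delta,\chi)-q(\delta,\chi)$. We claim that
\begin{equation}\label{ent0}
f/\theta_\delta+W_\chi\cdot\chi_t\ge(\sigma(\chi)+\vp(\chi))_t-C_\vr\delta.
\end{equation}
Where $\theta\ge\delta$, the terms with $q(\hth,\chi)$ cancel by \eqref{f}, and
$|q(\delta,\chi)|\le c_1\delta$. Where $\theta<\delta$, we have $W_\chi=0$, and
$f/\delta-(\sigma+\vp)_t\ge c|\chi_t|^2/\delta-C_\vr|\chi_t|\ge-C_\vr\delta$. This
proves \eqref{ent0}.

For the boundary term let $\Psi(r)=r-1-\log r\ge0$. The convex function
$\int_1^rp$ lies between $\Psi(r_\delta)$ and $\Psi(r)$. Hence
\[
(\theta-\theta_\Gamma)p(\theta)\ge\Psi(\theta_\delta)-\Psi(\theta_\Gamma)
\ge\Psi(\theta_\delta)-C|\log\theta_\Gamma|.
\]
By the symmetry of $\kappa$ and $G$, the integral $\io b[\chi]\cdot\chi_t$ is the
derivative of the bounded quantity
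$\mathcal B=\io\io\kappa(x,y)G(\chi(x)-\chi(y))$. Thus \eqref{id} gives
\[
\ddt\Big(\mathcal B+\io\big(U+\lambda+\sigma+(1+\beta)\vp\big)\Big)+P_\delta
\le C\ib|\log\theta_\Gamma|+C_\vr\delta,
\]
where $P_\delta=k_0\|\nabla\log\theta_\delta\|^2+\ib\gamma\Psi(\theta_\delta)$.

We have $c\theta-C\le U\le C\theta$, since $s(1,\chi)\le c_1$ and
$p\,\tilde c\ge c$ for $r\ge2$. As $\delta\downarrow0$, $P_\delta(t)$ increases to
a limit $P(t)$. Integrating over $(0,t)$ and then letting $\delta\to0$, we arrive
at
\begin{equation}\label{ent}
c\io\theta(t)+\int_0^tP\dd\tau+(1+\beta)\io\vp(\chi(t))\le C
\qquad\text{for all }t\ge0.
\end{equation}

\paragraph{Positivity.}
By \eqref{ent} and \eqref{chi}, $P(t)<\infty$ for a.e.\ $t$. At such a time,
Poincar\'e's inequality bounds
$\io\io|\log\theta_\delta(x)-\log\theta_\delta(y)|^2$ independently of $\delta$.
So the sets $\{\theta(t)=0\}$ and $\{\theta(t)>0\}$ cannot both have positive
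measure. If $\theta(t)=0$ a.e., then $\Psi(\delta)\ib\gamma\le P(t)$ for all
$\delta$, which forces $\gamma\equiv0$.

\paragraph{Upper bound.}
Let $M_T=\max_{t\le T}\io\theta(t)$. We show that
\begin{equation}\label{sup}
\theta\le CL^N(1+M_T)\qquad\text{a.e. in }Q_T.
\end{equation}
For $\ell\ge\ell_0:=\max\{1,\|\theta_0\|_\infty,\|\theta_\Gamma\|_\infty\}$ put
\[
v=(\theta-\ell)^+,\qquad a(\ell)=\sup_{t\le T}|\{\theta(t)>\ell\}|\le M_T/\ell,
\]
and take $p(r)=(r-\ell)^+$. Then $y=\io U$ lies between $c\|v\|^2$ and $C\|v\|^2$,
$y(0)=0$, and the boundary term is nonnegative. By \eqref{te} and \eqref{chi}, the
integrand on the right of \eqref{id} is at most $CL^2\theta v$. Therefore
\[
y'+k_0\|v\|_V^2\le CL^2\big(\|v\|^2+\ell^2a(\ell)\big).
\]
Suppose that $L^2a(\ell)^{2/N}$ is positive and below a small constant. Then
\eqref{nash} gives $y'+c\,a(\ell)^{-2/N}y\le CL^2\ell^2a(\ell)$. This bounds $y$
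independently of time, and Chebyshev's inequality yields
\[
(\ell'-\ell)^2a(\ell')\le CL^2\ell^2a(\ell)^{1+2/N}\qquad\text{for }\ell'>\ell.
\]
The last inequality is trivial if $a(\ell)=0$, and the smallness condition persists
at higher levels. So the numbers $a_j=a((2-2^{-j})\ell)$ satisfy
$a_{j+1}\le C_14^jL^2a_j^{1+2/N}$. If also $C_1L^2a_0^{2/N}\le2^{-N}$, induction
gives $a_j\le2^{-Nj}a_0$, whence $a(2\ell)=0$. Both smallness conditions hold for
$\ell=\ell_0+CL^NM_T$ with $C$ large. This proves \eqref{sup}.

\subsection{Conclusion of the existence proof}

If $\inf\vp>-\infty$, then \eqref{ent} gives $M_T\le C$, and \eqref{sup} gives
$\theta\le C(1+\log\vr)^N$ in $Q_\infty$. For large $\vr$ this is less than $\vr$.
So $(\theta,\chi)$ solves the original problem, and (a) follows from \eqref{chi}.
Assertion (c) follows from \eqref{ent}, since
$k_0\|\nabla\theta\|^2\le\vr^2P$.

If $\inf\vp=-\infty$ and $\gamma\not\equiv0$, then $\theta<\vr$ in $Q_\infty$ for
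large $\vr$ by Proposition~\ref{loss} below, and (a) follows in the same way.

If $\inf\vp=-\infty$ and $\gamma\equiv0$, only a local bound is claimed. By
\eqref{ent} and \eqref{chi}, $M_1\le CL^2$, so $\theta<\vr$ in $Q_1$ for large
$\vr$. The values at $t=1$ satisfy Hypothesis~\ref{hyp}(iv) with a new $C_0$,
except that $\theta(1)$ is only known to be nonnegative. Nothing more has been used
so far. We may therefore restart at $t=1,2,\dots$, with a new $\vr$ each time.

Of assertion (b), there remains the case in which $\gamma\equiv0$ and
$c_V\ge c\theta$ for $\theta<1$. By \eqref{f}, $f\ge-C_T\theta^2\ge-C_Tu$ in $Q_T$.
Taking $z=1$ in \eqref{weak} gives $\ddt\io u\ge-C_T\io u$. Since $\io u(0)>0$,
$\theta(t)$ never vanishes identically.\qed

\section{Potentials that are unbounded below}\label{unb}

If $\inf\vp=-\infty$, the potential energy is an inexhaustible source of heat, and
we must show that enough heat leaves through the boundary.

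\begin{proposition}\label{loss}
If $\gamma\not\equiv0$, the solution from Proposition~\ref{exirho} satisfies
\[
\log(1+\theta)\le C\sqrt L\,(1+\log L)\qquad\text{a.e. in }Q_\infty.
\]
In particular, $\theta<\vr$ when $\vr$ is large.
\end{proposition}

\begin{proof}
{\it Step 1: a weight.} For $A\ge1$ let $w\in V$ solve
\begin{equation}\label{w}
\io(\nabla w\cdot\nabla z+A^2wz)=\ib\gamma(1-w)z\qquad\forall z\in V.
\end{equation}
Testing with $w^-$ and $(w-1)^+$ shows that $0\le w\le1$. For bounded $v\in V$, the
choice $z=wv^2$ and Young's inequality give
\begin{equation}\label{hardy}
\tfrac12\|v\nabla w\|^2+A^2\|vw\|^2\le2\|w\nabla v\|^2+\ib\gamma v^2.
\end{equation}
Fix $\nu\in(0,1]$ such that $2\nu^2\|z\|^2\le\|\nabla z\|^2+\ib\gamma z^2$ on $V$,
and put $\eps=\nu/A$. For $\delta>0$ let $Z=(w+\delta)^{-\eps}$. Testing \eqref{w}
with $\eps^2Z^2/(w+\delta)$ yields
\[
\|\nabla Z\|^2+\ib\gamma\,\frac{\eps^2(1-w)}{w+\delta}\,Z^2\le\nu^2\|Z\|^2.
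\]
The fraction is at least $1$ where $w+\delta\le\eps^2/2$. Elsewhere
$Z^2\le(2/\eps^2)^{2\eps}\le C$. Hence $2\nu^2\|Z\|^2\le\nu^2\|Z\|^2+C$, and
letting $\delta\to0$ we get
\begin{equation}\label{neg}
\io w^{-2\eps}\le C,\qquad\text{with $C$ independent of $A$}.
\end{equation}

{\it Step 2: a differential inequality.} Fix $\eta\in(0,1/4]$ so small that
$k_0/(2\eta^2)-4k_1/\eta\ge2$. In \eqref{id} take $\omega=w^2$ and
$p(r)=-(1+r^+)^{2\eta-1}$. Put $v=(1+\theta)^\eta$, which is bounded on $Q_T$ by
\eqref{sup}, and $X=\|vw\|^2$. The diffusion term is at least
\[
\frac{k_0}{2\eta^2}\|w\nabla v\|^2-\frac{2k_1}\eta\|w\nabla v\|\,\|v\nabla w\|
\ge2\|w\nabla v\|^2-C\ib\gamma v^2\ge A^2X-C\ib\gamma v^2.
\]
Here we used $2ab\le2a^2+b^2/2$ and then \eqref{hardy} twice. The boundary term is
at least $-\ib\gamma v^2$. By \eqref{te}, $|W_\chi|\le Cv^2$. So the right-hand
side of \eqref{id} is at most $CL^2+C_2LX$, with constants independent of $A$.

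Choose $A^2=1+C_2L$, and add \eqref{weak} with $z=1$. The latter supplies the term
$\ib\gamma\theta$, which absorbs $C\ib\gamma v^2$ up to a constant. We obtain
\begin{equation}\label{Y}
Y'+X\le CL^2,\qquad\text{where}\quad
Y=\io\int_0^\theta(1+w^2p(r))\,\tilde c(r,\chi)\dd r\ge0.
\end{equation}
Since $0\le1+w^2p\le1$, and $1+w^2p\ge c$ for $r\ge1$, we have
$c\io\theta-C\le Y\le C\io\theta$.

{\it Step 3: conclusion.} Let $S=\|1+\theta\|_{L^\infty(Q_T)}$ and
$Y^*=\max_{[0,T]}Y$. By \eqref{sup}, $S\le CL^N(1+Y^*)$. If $Y^*\le2Y(0)$, we are
done. Otherwise \eqref{Y} holds at some time $t$ with $Y(t)\ge Y^*/2$ and
$Y'(t)\ge0$. At that time $X\le CL^2$. With $m=\eps/(1+\eps)$, H\"older's
inequality and \eqref{neg} give
\[
\io(1+\theta(t))^{2\eta m}=\io(vw)^{2m}w^{-2m}
\le X^m\Big(\io w^{-2\eps}\Big)^{1-m}\le CL^2.
\]
Therefore $S\le CL^N\io(1+\theta(t))\le CL^{N+2}S^{1-2\eta m}$. As
$m\ge c/\sqrt L$ and no constant depends on $T$, the assertion follows.
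\end{proof}

The proof of Theorem~\ref{thm} is complete.

\section{Counterexamples}\label{cex}

In all three examples,
\[
d=\beta=k=\theta_\Gamma=1,\qquad\kappa=G=0,\qquad\mu=1+\theta,\qquad
c_V=2\min\{\theta,1\}^3.
\]
Thus $e=e(\theta)$ is convex, and $e=\theta^4/2$ for $\theta\le1$. The potential is
either linear or an indicator function. In both cases Hypothesis~\ref{hyp}(vi)
holds with $D=1$; for an indicator function this follows from $\xi\zeta_t=0$. The
other hypotheses are immediate.

We consider solutions with $\theta\ge0$ that satisfy \eqref{reg}--\eqref{bdd} for
finite $T$. If $\vp=0$ on $\DD$, two such solutions with the same data satisfy
\begin{equation}\label{two}
\int_{Q_t}\big(e(\theta_1)-e(\theta_2)+\lambda(\chi_1)-\lambda(\chi_2)\big)
(\theta_1-\theta_2)\le0.
\end{equation}
To see this, integrate the difference of the equations \eqref{weak} in time, test
with $\theta_1-\theta_2$, and integrate again.

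\paragraph{No integrability on $(0,\infty)$.}
Let $\vp=\lambda=\sigma=0$, $\chi_0=0$, $\theta_0=1$, and let $\gamma$ be
arbitrary. By \eqref{two}, the only solution has $\theta\equiv1$, and
$1\notin L^2(0,\infty;V)$.

\paragraph{Unbounded temperature.}
Let $\gamma\equiv0$, $\vp(\chi)=\chi$ and $\lambda=\sigma=0$. Then \eqref{eq2}
reads $\chi_t=-1$, so $\ddt\io e(\theta)=|\Omega|$. No solution is bounded in
$Q_\infty$.

\paragraph{Vanishing temperature.}
Let $\gamma\equiv0$, $\vp=I_{[0,1]}$, $\lambda=-\chi^2/2$, $\sigma=\chi$,
$\theta_0=1/2$ and $\chi_0=1/4$. The system becomes
\[
\big(e(\theta)-\chi^2/2\big)_t=\Delta\theta,\qquad
\chi_t+\partial I_{[0,1]}(\chi)\ni\frac{\chi-\theta}{1+\theta}.
\]
It has the spatially constant solution given by
\[
\chi_1=\theta_1^2,\qquad
(\theta_1)_t=-\frac{1-\theta_1}{2(1+\theta_1)}\le-\frac16,
\]
which reaches zero at a time $t_*\le3$.

Let $(\theta,\chi)$ be any solution, and let $t\le T<t_*$. By convexity, the
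difference quotient of $e$ between $\theta$ and $\theta_1$ is at least
$e(\theta_1)/\theta_1\ge c_T$. So \eqref{two} gives
$\|\theta-\theta_1\|_{L^2(Q_t)}\le C_T\|\chi-\chi_1\|_{L^2(Q_t)}$.
Lemma~\ref{ode}(c) then yields
$\|(\chi-\chi_1)(t)\|^2\le C_T\|\chi-\chi_1\|^2_{L^2(Q_t)}$. By Gronwall's lemma,
$\chi=\chi_1$ up to the time $t_*$, and hence $\chi(t_*)=0$.

Since $\chi\ge0$ and $\chi_t\le\chi$ a.e., we have $\chi=0$ for $t\ge t_*$.
Finally, taking $z=1$ in \eqref{weak} shows that $\io e(\theta)=\io\chi^2/2$ at all
times. Thus every solution has $\theta\equiv0$ for $t\ge3$.

\end{document}
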